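\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\DAf}{\textup{\texttt{DAf}}}
\newcommand{\dAf}{\textup{\texttt{dAf}}}
\newcommand{\ISM}{\mathsf{ISM}}
\newcommand{\LOG}{\mathsf{L}}
\newcommand{\DLin}{\mathsf{DSPACE}(n)}
\newcommand{\NLin}{\mathsf{NSPACE}(n)}
\newcommand{\CutOne}{\mathsf{Cutoff}(1)}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Repair}{\mathsf{Repair}}
\newcommand{\Recolour}{\mathsf{Recolour}}
\newcommand{\Up}{\mathsf{up}}
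\newcommand{\Down}{\mathsf{down}}
\newcommand{\Low}{\mathsf{low}}
\newcommand{\parag}[1]{\paragraph*{#1.}}

\begin{document}

\title{The Exact Decision Power of Distributed Automata under Adversarial Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Czerner, Guttenberg, Helfrich and Esparza studied which labelling properties can be decided by networks of identical finite automata. One class resisted an exact description: counting automata that reach a stable consensus under an adversarial scheduler, on networks of bounded degree. Its power was only known to lie between the homogeneous threshold predicates and the properties invariant under scalar multiplication. We show that for every degree bound $k\ge3$ the class decides exactly the invariant properties in deterministic logarithmic space, and that polynomially many rounds always suffice. For $k=2$ it decides exactly the invariant properties in deterministic linear space. These results follow from a characterisation of \emph{all} graph properties, for counting and non-counting automata: a property of bounded-degree networks is decidable if and only if it can be computed from the quotient of the network in space linear in the number of nodes of the quotient. We also determine the functions computable by anonymous port-numbered networks of finite automata, which answers a question of Hendrickx, Olshevsky and Tsitsiklis.
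\end{abstract}

\section{Introduction}\label{sec:intro}

In many models of molecular, cellular and sensor networks, the nodes are anonymous and their memory does not grow with the network. Esparza and Reiter~\cite{ER20} brought such models into the common framework of \emph{distributed automata}, and found that three choices matter for their power. Nodes can count their neighbours in a given state up to a fixed bound (\texttt{D}), or only notice that there is one (\texttt{d}). They answer by stable consensus (\texttt{A}), or by halting (\texttt{a}). The scheduler is pseudo-stochastic (\texttt{F}), or adversarial (\texttt{f}).

Czerner, Guttenberg, Helfrich and Esparza~\cite{CGHE21} then asked which \emph{labelling properties} each class decides. These are the properties that depend only on how many nodes carry each label. They obtained exact answers for arbitrary networks and for networks of bounded degree, with the exception of \DAf{} on bounded-degree networks. This class has the power of synchronous deterministic finite-state algorithms. They proved that it decides all homogeneous threshold predicates $a_1x_1+\dots+a_lx_l\ge0$, including majority, and that it decides only properties that are invariant under scalar multiplication ($\ISM$). As an example of a property in the gap they gave divisibility, $x_1\mid x_2$.

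\begin{figure}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Class & Arbitrary degree & Degree at most $k$, $k\ge3$ & Degree at most $2$\\
\midrule
\texttt{DAF} & $\mathsf{NL}$ & $\NLin$ & $\NLin$\\[2pt]
\texttt{dAF} & $\mathsf{Cutoff}$ & $\NLin$ & $\NLin$\\[2pt]
\DAf & $\CutOne$ & \fbox{$\ISM\cap\LOG$} & \fbox{$\ISM\cap\DLin$}\\[5pt]
\dAf & $\CutOne$ & $\CutOne$ & \fbox{$\CutOne$}\\[4pt]
halting classes & $\mathsf{Trivial}$ & $\mathsf{Trivial}$ & $\mathsf{Trivial}$\\
\bottomrule
\end{tabular}
\caption{The labelling properties decided by each class. The boxed entries are proved in this paper; the others are from~\cite{CGHE21}.}
\label{fig:classes}
\end{figure}

Our first result closes the gap and completes Figure~\ref{fig:classes}. For every $k\ge3$, the labelling properties that \DAf-automata decide on graphs of degree at most $k$ are exactly those in
\[\ISM\cap\LOG,\]
where $\LOG$ stands for deterministic space logarithmic in the number $n$ of nodes (Theorem~\ref{thm:labelling}). So neither of the earlier bounds is tight, and divisibility is decidable. Moreover, every property that can be decided at all can be decided within polynomially many rounds. For $k=2$ the answer is the strictly larger class $\ISM\cap\DLin$.

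Our second result removes the restriction to labelling properties. Call two nodes of the same \emph{type} if colour refinement does not separate them. An adversarial scheduler can keep all nodes of a type in the same state forever. A network with $m$ types can therefore rely on only $O(m)$ bits of memory, however many nodes it has. This is where logarithmic space comes from: every label count occurs on a tree of degree at most three with $O(\log n)$ types. We prove that there is no other obstacle. On bounded-degree graphs, \DAf-automata decide exactly the properties that can be computed in space $O(m)$ from the quotient of the graph by its types. The same holds for \dAf-automata, with bisimulation classes as types (Theorem~\ref{thm:graph}).

The difficulty is to organise the types into the tape of a Turing machine. Nodes have no port numbers, they cannot elect a unique leader, and they cannot store the name of a type. We proceed in two steps. First we show that, on arbitrary graphs, automata can execute sequential programs that manipulate sets of nodes and test them for emptiness (Theorem~\ref{thm:programs}). Then we give such a program that linearly orders the types of a bounded-degree graph, using a constant number of sets (Proposition~\ref{prop:order}).

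Our last result concerns the model of Hendrickx, Olshevsky and Tsitsiklis~\cite{HOT09,HOT11}, in which finite automata communicate through numbered ports and degrees are unbounded. They showed that a computable function depends only on the frequencies of the inputs, and that functions defined by rational linear inequalities between frequencies are computable. The exact class was left open, and so were specific predicates of the frequencies $p_i$, such as $p_1^2\le1/2$, $p_1p_2\le 1/8$ and $p_1\le\pi/4$~\cite{HOT09}. The predicate $p_1<1/\pi$ was proposed as a candidate for a non-computable one~\cite{Olshevsky10}. We show that the computable functions are exactly the frequency-based functions in $\DLin$ (Theorem~\ref{thm:ports}). All four predicates are among them.

\parag{Related work}
The closest work is~\cite{CGHE21}. Its majority algorithm starts with many leaders, lets them collect information from parts of the network, and restarts with fewer leaders when they disagree. Section~\ref{sec:extensions} takes this idea and turns it into a general simulation. It also uses the synchroniser of Awerbuch~\cite{Awerbuch85} and propagation of information with feedback~\cite{Segall83}.

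Quotients are a classical tool for anonymous networks~\cite{Angluin80,YK96,BV02}. If memory may grow with the network, then each node can eventually compute the whole quotient~\cite{BV02}. The frequencies of the labels can be recovered from it by counting edges between types~\cite{Leighton82,CL24}, as we do in Lemma~\ref{lem:frequencies}. Di Luna and Viglietta~\cite{DV24} compute frequencies even in dynamic networks, again with memory that depends on $n$.

For constant memory, Bacquey~\cite{Bacquey14} related cellular automata on oriented rings to cyclic languages in linear space, and later elected one class of cells as leader in periodic two-dimensional configurations~\cite{Bacquey17}. Our result for $k=2$ is a counterpart of the former for unoriented cycles and paths, and Theorem~\ref{thm:ports} is a counterpart for arbitrary port-numbered networks. Population protocols on bounded-degree graphs simulate Turing machines with the help of a distance-two colouring~\cite{AACFJP05}. They obtain this colouring from a pseudo-stochastic scheduler. An adversarial scheduler can prevent it, and we use a colouring that separates two neighbours of a node only after the computation has told them apart.

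\parag{Structure of the paper}
Section~\ref{sec:pre} defines automata and quotients. Section~\ref{sec:limitations} proves the upper bounds on decision power. Section~\ref{sec:extensions} adds restarts and global tests to the model. Section~\ref{sec:bounded} proves the two characterisations for bounded degree, and Section~\ref{sec:ports} treats port-numbered networks. Three supporting proofs are given in the appendix.

\section{Preliminaries}\label{sec:pre}

Let $\Lambda$ be a finite set of labels. A \emph{graph} is a triple $G=(V,E,\lambda)$, where $(V,E)$ is a finite simple undirected graph and $\lambda\colon V\to\Lambda$. As in~\cite{CGHE21}, graphs are connected and have $n=|V|\ge3$ nodes. We write $\Gamma(v)$ for the set of neighbours of $v$, and $V_a$ for the set of nodes with label $a$. The \emph{label count} $L_G\in\N^\Lambda$ is given by $L_G(a)=|V_a|$. The truth value of a statement $P$ is denoted $[P]\in\{0,1\}$.

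For a nonzero $x\in\N^\Lambda$, let $|x|$ be the sum of its entries, and let $x^*$ be $x$ divided by the greatest common divisor of its entries. A \emph{labelling property} is a Boolean function $\varphi$ on the vectors with $|x|\ge3$; we put $\varphi(G):=\varphi(L_G)$. It belongs to
\begin{itemize}
\item $\ISM$ if $\varphi(\mu x)=\varphi(x)$ for all $x$ and all integers $\mu\ge1$;
\item $\CutOne$ if $\varphi(x)$ depends only on which entries of $x$ are nonzero;
\item $\LOG$ (respectively $\DLin$) if a deterministic Turing machine, given $x$ in unary, computes $\varphi(x)$ in space $O(\log|x|)$ (respectively $O(|x|)$).
\end{itemize}
Turing machines have a read-only input tape, which does not count towards their space.

\subsection{Distributed automata}

A \emph{machine} with \emph{counting bound} $\beta\ge1$ consists of a finite set $Q$ of states, functions $\delta_0\colon\Lambda\to Q$ and $\delta\colon Q\times\{0,\dots,\beta\}^Q\to Q$, and disjoint sets of accepting and rejecting states. A \emph{configuration} on $G$ is a map $C\colon V\to Q$, and the initial one is $\delta_0\circ\lambda$. In one step a set of nodes is selected. Every selected node $v$ moves to $\delta(C(v),N_v^C)$, where
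\[N_v^C(q):=\min\bigl(\beta,\ |\Gamma(v)\cap C^{-1}(q)|\bigr).\]
A \emph{schedule} is an infinite sequence of subsets of $V$ that selects each node infinitely often. It determines a \emph{run}, the sequence of configurations obtained from the initial one. The \emph{synchronous} run selects $V$ at every step. We measure time in \emph{rounds}, the consecutive minimal segments of the schedule in which every node is selected.

A configuration has \emph{output} $1$ if all nodes are in accepting states, and output $0$ if all are in rejecting states. A run \emph{stabilises} to $b$ if all configurations from some point on have output~$b$. A machine \emph{decides} a property $\varphi$ on a class $\mathcal G$ of graphs if every run on every $G\in\mathcal G$ stabilises to $\varphi(G)$. We then call it a \emph{\DAf-automaton}, and a \emph{\dAf-automaton} if $\beta=1$. This is the definition with liberal selection. Selecting exactly one node per step, or all nodes, gives the same decision power~\cite{ER20}.

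On graphs of degree at most $k$ we may assume that a \DAf-automaton has counting bound exactly $k$, since this bound reveals the exact numbers of neighbours.

\subsection{Quotients}

A partition $B_1,\dots,B_m$ of $V$ is \emph{$\beta$-stable} if, for all $i$ and $j$, the nodes $v\in B_i$ have a common label $\ell_i$ and a common value
\[D_{ij}:=\min\bigl(\beta,\ |\Gamma(v)\cap B_j|\bigr).\]
The labels $\ell_i$ and the matrix $D$ form the \emph{table} of the partition. We encode it row by row as a word of $m^2$ letters $(\ell_i,D_{ij},[j=m])$. If $X$ is a union of blocks and $v\in B_i$, then
\begin{equation}\label{eq:union}
\min\bigl(\beta,\ |\Gamma(v)\cap X|\bigr)=\min\Bigl(\beta,\ \sum_{j\colon B_j\subseteq X}D_{ij}\Bigr).
\end{equation}

Start with the partition by labels, and repeatedly split all blocks according to the numbers of neighbours in each block, cut off at $\beta$. This process ends in a $\beta$-stable partition. By~\eqref{eq:union}, every $\beta$-stable partition refines every stage of the process, so the result is the unique coarsest one. Its blocks are the \emph{types} of $G$ (for $\beta$). A \emph{$\beta$-quotient} of $G$ is the table of its types, listed in any order. For $\beta=1$ the types are the bisimulation classes. If $\beta$ is at least the maximum degree, they are the classes of colour refinement.

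\begin{definition}
A property $\varphi$ is \emph{linear-space on the $\beta$-quotients of $\mathcal G$} if some deterministic Turing machine, given any $\beta$-quotient of any $G\in\mathcal G$, computes $\varphi(G)$ in space $O(m)$, where $m$ is the number of types of $G$.
\end{definition}

In particular, such a property agrees on any two graphs of $\mathcal G$ with a common $\beta$-quotient.

\section{Limitations}\label{sec:limitations}

\parag{Automata have constant memory per block}
All our upper bounds come from the synchronous run.

\begin{lemma}\label{lem:table}
Let an automaton with counting bound $\beta$ decide $\varphi$ on $\mathcal G$. There is a deterministic Turing machine that, given the table of any $\beta$-stable partition of any $G\in\mathcal G$ into $m$ blocks, computes $\varphi(G)$ in space $O(m)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:union} and induction, every configuration of the synchronous run is constant on each block. It can thus be stored as an element of $Q^m$, and its successor can be computed from the table. The Turing machine simulates $|Q|^m$ steps, using a counter with $O(m)$ bits. The configuration it reaches occurs infinitely often in the run, and so has output $\varphi(G)$.
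\end{proof}

\parag{Degree three allows logarithmically many blocks}
An automaton for a labelling property must work on every graph with the given label count, including the most symmetric ones.

\begin{lemma}\label{lem:trees}
Fix $\Lambda$ and $\beta$. For every $x\in\N^\Lambda$ with $|x|=n\ge3$ there is a tree of degree at most $3$ with label count $x$ that has a $\beta$-stable partition into $O(\log n)$ blocks. Each letter of its table can be computed from $x$ in space $O(\log n)$.
\end{lemma}
\begin{proof}
We define a rooted tree $F_r$ with $r$ nodes for each $r\ge1$. The tree $F_1$ is a single node. The tree $F_{2r+1}$ is a root above two copies of $F_r$, and $F_{2r}$ is a root above one copy of $F_{2r-1}$. By induction, $F_r$ has at most $2\log_2r+1$ levels, and all nodes of a level have the same number of children, which is at most two.

Take a node $s_a$ for each label $a$ with $x(a)>0$, and join these nodes in a path. If $x(a)>1$, join $s_a$ to the root of a copy of $F_{x(a)-1}$. Label $s_a$ and this copy with $a$. The result is a tree of degree at most $3$ with label count $x$. The singletons $\{s_a\}$ and the levels of the attached trees form a $\beta$-stable partition. Its table is determined by the number of children at each level, and these $O(\log n)$ numbers are found by following the recursion in binary.
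\end{proof}

\begin{proposition}\label{prop:upper}
Let a \DAf-automaton decide a labelling property $\varphi$ on the graphs of degree at most $k$, where $k\ge2$. Then $\varphi\in\ISM\cap\DLin$. If $k\ge3$, then $\varphi\in\LOG$.
\end{proposition}
\begin{proof}
Membership in $\ISM$ is due to~\cite{CGHE21}; we recall the argument. Take a cycle with label count $x$, partitioned into singletons. Repeating its sequence of labels $\mu$ times gives a cycle with label count $\mu x$, and the partition of this cycle by position modulo $|x|$ has the same table. So $\varphi(\mu x)=\varphi(x)$ by Lemma~\ref{lem:table}.

Applied to the first cycle, Lemma~\ref{lem:table} gives $\varphi\in\DLin$. If $k\ge3$, we apply it to the tree of Lemma~\ref{lem:trees} and obtain $\varphi\in\LOG$. In both cases we recompute each letter of the table when it is read.
\end{proof}

On graphs of degree at most $k\ge3$, \dAf-automata decide exactly $\CutOne$~\cite{CGHE21}. The remaining degree bound follows from Lemma~\ref{lem:table} as well (Appendix~\ref{app:limitations}).

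\begin{proposition}\label{prop:noncounting}
On the graphs of degree at most $2$, \dAf-automata decide exactly the labelling properties in $\CutOne$.
\end{proposition}

\section{Extensions}\label{sec:extensions}

We show that automata can execute sequential programs with a global flow of control. No degree bound is needed in this section. For $X\subseteq V$ let
\[\Diamond_rX:=\{v\in V:|\Gamma(v)\cap X|\ge r\},\qquad \Diamond X:=\Diamond_1X.\]

\begin{definition}
A \emph{$\beta$-program} has finitely many registers, which hold subsets of $V$ and are initially empty. It is a finite list of instructions of the following kinds:
\begin{itemize}
\item assignments $X:=V_a$, \ $X:=Y\cap Z$, \ $X:=V\setminus Y$, and $X:=\Diamond_rY$ with $1\le r\le\beta$;
\item tests, which jump to one of two instructions according to whether a register is empty;
\item \textsf{accept} and \textsf{reject}, which halt with answer $1$ and $0$.
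\end{itemize}
It decides $\varphi$ on $\mathcal G$ if it halts with answer $\varphi(G)$ on every $G\in\mathcal G$.
\end{definition}

We freely use other Boolean operations, comparisons of sets, loops and non-recursive procedures, all of which can be expressed by these instructions.

\begin{theorem}\label{thm:programs}
Let $\mathcal G$ be any class of graphs. A property is decided on $\mathcal G$ by an automaton with counting bound $\beta$ if and only if it is decided on $\mathcal G$ by a $\beta$-program. If the program takes $H$ steps on $G$, then the automaton obtained from it stabilises on $G$ within $O(n^2H)$ rounds.
\end{theorem}

\subsection{Restarts}

A \emph{machine with leaders} is a machine over the labels $\Lambda\times\{0,1\}$ together with a set $R$ of states. For a nonempty set $S\subseteq V$ of \emph{leaders}, let $\rho_S$ be the synchronous run in which each node $v$ starts in $\delta_0(\lambda(v),[v\in S])$. A leader \emph{resigns} in $\rho_S$ when it first visits $R$.

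\begin{definition}\label{def:sound}
A machine with leaders \emph{yields $b\in\{0,1\}$ on $G$ in time $\tau$} if for every nonempty $S\subseteq V$ the run $\rho_S$ satisfies the following conditions.
\begin{itemize}
\item[(R1)] Some leader never resigns.
\item[(R2)] If no leader has resigned by time $\tau$, then no leader ever resigns, and all configurations from time $\tau$ on have output $b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:restart}
For every machine with leaders $M$ there is an ordinary machine $M'$ with the same counting bound and the following property. If $M$ yields $b$ on $G$ in time $\tau$, then every run of $M'$ on $G$ stabilises to $b$ within $O(n^2+n\tau)$ rounds.
\end{lemma}

The machine $M'$ simulates $\rho_S$ with a synchroniser, starting with $S=V$. Whenever a leader resigns, a wave restarts the simulation with the remaining leaders. The proof is in Appendix~\ref{app:extensions}.

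\subsection{Global tests}

To test a register for emptiness, each leader inspects a region of the graph, and together the regions cover the graph. If all leaders get the same result, then it is correct. Otherwise we make sure that a leader who found nothing resigns.

\begin{lemma}\label{lem:tests}
For every $\beta$-program there is a machine with leaders, with counting bound $\beta$, and with the following property. If the program halts on $G$ with answer $b$ after $H\ge1$ steps, then the machine yields $b$ on $G$ in time $O(nH)$.
\end{lemma}
\begin{proof}
Let the \emph{local state} $q_t(v)$ consist of the label of $v$, the program counter after $t$ steps, and one bit per register telling whether it then contains $v$. Let $T$ be the set of local states in which the current instruction is a test and the bit of the tested register is $1$. There is a function $\gamma$, depending only on the program, such that
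\[q_{t+1}(v)=\gamma\bigl(q_t(v),N_v^{q_t},b_t\bigr),\qquad\text{where } b_t:=[\,q_t(u)\in T\text{ for some }u\in V\,].\]
Local states of a halted program lie outside $T$, and we let $\gamma$ leave them unchanged.

\emph{Construction.}
Each node first learns its distance from $S$ modulo $3$. Leaders start with $0$, and any other node takes $j+1$ when it first sees a neighbour with value $j$. In the synchronous run this is complete by time $n$. Distances of adjacent nodes differ by at most one. So a node can recognise its \emph{parents}, the neighbours closer to $S$, and its \emph{children}, the neighbours farther from $S$. Every node outside $S$ has a parent.

Each node $v$ then computes a sequence of values $p_0,f_0,g_0,h_0,p_1,f_1,\dots$, where $p_0(v):=q_0(v)$ and
\begin{align*}
f_t(v)&:=[\,p_t(v)\in T\,]\ \vee\bigvee_{u\text{ child of }v}f_t(u),\\
g_t(v)&:=\begin{cases}f_t(v)&\text{if }v\in S,\\ \bigvee_{u\text{ parent of }v}g_t(u)&\text{otherwise,}\end{cases}\\
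h_t(v)&:=\bigvee_{u\in\Gamma(v)}g_t(u)\ \vee\bigvee_{u\text{ child of }v}h_t(u),\\
p_{t+1}(v)&:=\gamma\bigl(p_t(v),N_v^{p_t},g_t(v)\bigr).
\end{align*}
The bit $g_t(v)$ is the guess of $v$ for $b_t$. A leader $s$ that has $g_t(s)=0$ and computes $h_t(s)=1$ \emph{resigns in stage $t$}: it enters a state of $R$ and computes no further values. A node accepts if its latest $p$-value says that the program has accepted, and rejects otherwise.

A node computes its $i$-th value as soon as it and all its neighbours know their distances and have computed their $(i-1)$-th value, and all values on the right-hand side exist. The numbers of values computed by adjacent nodes therefore differ by at most one. Hence it suffices to store this number modulo $4$ together with the last five values, and finitely many states are enough. Counting bound $\beta$ is also enough, because a sum cut off at $\beta$ is determined by its summands cut off at $\beta$.

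\emph{Condition (R1).}
Suppose that some leader resigns, and let $t$ be the last stage in which one does. This leader has $h_t=1$, so some node has computed $g_t=1$. Following parents, we find a leader $s$ that has computed $g_t(s)=1$. It did not resign before stage $t$, since it would then have stopped computing. It does not resign in stage $t$, since $g_t(s)=1$. By the choice of $t$ it does not resign later.

\emph{Condition (R2).}
Suppose that no leader has resigned by time $\tau:=n+4n(H+1)$. Consider a step between times $n$ and $\tau$, and the nodes that have computed the fewest values. At least one of them computes its next value: one farthest from $S$ if that value is an $f_t$ or $h_t$, one closest to $S$ if it is a $g_t$, and any of them if it is a $p_t$. So by time $\tau$ every node has computed $p_{H+1}$.

We claim that $g_t$ is constant on $V$ for each $t\le H$. Otherwise, as $G$ is connected, there are adjacent nodes $v,u$ with $g_t(v)=0$ and $g_t(u)=1$. Follow parents from $v$ to a leader. All nodes on this path have $g_t=0$ and $h_t=1$, so the leader has resigned, a contradiction.

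Now assume inductively that $p_t=q_t$, where $t\le H$. If $b_t=0$, then $f_t$ and $g_t$ vanish everywhere. If $b_t=1$, then some leader $s$ has $g_t(s)=f_t(s)=1$, and so $g_t=1$ everywhere by the claim. In both cases $p_{t+1}=q_{t+1}$. Thus $p_H$ describes the halted program. It follows that $p_t=p_H$ and $f_t=g_t=h_t=0$ for all $t\ge H$. No leader ever resigns, and the output is $b$ from time $\tau$ on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:programs}]
Lemmata~\ref{lem:restart} and~\ref{lem:tests} turn a program into an automaton with the stated time bound. Conversely, a program can store a configuration of an automaton with one register per state, and perform a synchronous step by a fixed sequence of assignments. It computes the configurations $C_t$ and $C_{2t}$ of the synchronous run for $t=1,2,\dots$ until they are equal (Floyd's cycle detection). Then $C_t$ occurs infinitely often, and the program answers with its output.
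\end{proof}

\section{Bounded-degree Communication Graphs}\label{sec:bounded}

Fix $k\ge2$ and $\beta\ge1$. In this section $G$ has degree at most $k$ and $m$ types for $\beta$. Constants hidden in $O(\cdot)$ do not depend on $G$.

\subsection{Ordering the types}

Call a set of nodes \emph{closed} if it is a union of types. By~\eqref{eq:union}, the registers of a $\beta$-program always hold closed sets. We show that a program can isolate every single type.

\begin{proposition}\label{prop:order}
There are procedures $\Init$ and $\First$ for $\beta$-programs such that the following holds on every graph of degree at most $k$. The procedure $\Init$ ends after $O(m^4)$ steps. Afterwards there is a fixed order $B_1,\dots,B_m$ of the types such that, for every nonempty closed set $Z$, the call $\First(Z)$ returns the first type contained in $Z$ in $O(m)$ steps.
\end{proposition}

A constant number of registers cannot hold the partitions of colour refinement explicitly. We instead represent a partition implicitly, by a set of roots and a colouring with constantly many colours. Whenever the partition is not stable, we either remove roots or improve the colouring. This may change the partition completely, but it can happen only $O(m)$ times.

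\parag{Addresses}
The program maintains a nonempty set $S$ of \emph{roots} and a colouring $c\colon V\to\{1,\dots,k^2\}$, stored with one register per colour. (The roots are unrelated to the leaders that Section~\ref{sec:extensions} uses to execute the program.) Let $W_i$ be the set of nodes at distance $i$ from $S$. These \emph{layers} are computed one after the other by $W_{i+1}=\Diamond W_i\setminus(W_0\cup\dots\cup W_i)$. They are closed and disjoint, so at most $m$ of them are nonempty. In $O(m)$ steps the program thus obtains the three sets $P_j:=\bigcup_{i\equiv j\ (\mathrm{mod}\ 3)}W_i$. With indices modulo $3$, the sets
\[\Up(X):=\bigcup_j\bigl(P_{j-1}\cap\Diamond(X\cap P_j)\bigr),\qquad \Down(X):=\bigcup_j\bigl(P_{j+1}\cap\Diamond(X\cap P_j)\bigr)\]
consist of the \emph{parents} and the \emph{children} of the nodes of $X$, that is, of their neighbours in the previous and in the next layer. For $X\ne\emptyset$, let $\Low(X)$ be the set of nodes of $X$ that have the least colour occurring in $X$. Each of these three operations takes $O(1)$ steps.

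A \emph{descending path} is a path $v_0,\dots,v_i$ with $v_j\in W_j$ for all $j$, and its \emph{word} is $c(v_0)\cdots c(v_i)$. We order words first by length and then lexicographically. The \emph{address} $\alpha(v)$ is the least word of a descending path ending in $v$. A \emph{cell} is a maximal set of nodes with the same address. Addresses are never stored, but the following procedure compares them.

\begin{center}
\begin{tabular}{@{}l@{}}
$\First(Z)$:\\
\quad $W:=S$; \ \textbf{while} $W\cap Z=\emptyset$ \textbf{do} $W:=\Down(W)$\\
\quad $A:=W\cap Z$; \ \textbf{while} $\Up(A)\not\subseteq A$ \textbf{do} $A:=A\cup\Up(A)$\\
\quad $X:=\Low(A\cap S)$; \ \textbf{while} $X\cap Z=\emptyset$ \textbf{do} $X:=\Low(A\cap\Down(X))$\\
\quad \textbf{return} $X$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:first}
For $Z\ne\emptyset$, the call $\First(Z)$ takes $O(m)$ steps and returns the set of nodes of $Z$ that have the least address occurring in $Z$.
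\end{lemma}
\begin{proof}
The first loop finds the first layer $W_i$ that meets $Z$. The least address in $Z$ is the least word $w_0\cdots w_i$ of a descending path ending in $Z\cap W_i$. After the second loop, $A$ is the set of nodes on descending paths that end in $Z\cap W_i$. In particular, a descending path that ends in $A$ lies within $A$, and can be extended to end in $Z\cap W_i$.

We claim that after $j\le i$ iterations of the third loop, $X$ is the set of nodes of $A$ that end a descending path with word $w_0\cdots w_j$. Indeed, by induction, the set to which $\Low$ was last applied consists of the nodes of $A\cap W_j$ that end a descending path whose word starts with $w_0\cdots w_{j-1}$. Each such path extends to $Z\cap W_i$, so its last colour is at least $w_j$, and for one of them it equals $w_j$. This proves the claim.

Since $Z$ avoids the layers before $W_i$ and $A\cap W_i\subseteq Z$, the third loop stops at $j=i$ with the required set. Each loop has at most $m$ iterations.
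\end{proof}

The program can now enumerate the cells. It starts with $U:=V$ and repeatedly removes the cell $\First(U)$ from $U$. In particular, every cell is closed.

\parag{Recolouring}
Let $d_c(v)$ be the number of distinct colours in $\Gamma(v)$. Colour classes are closed, so $d_c$ has a constant value $d_c(B)$ on each type $B$. We use the potential
\[\Phi(c):=\sum_{B\text{ type}}d_c(B)\ \le\ km.\]
Two distinct nodes are \emph{siblings} if they have a common neighbour. Each node has fewer than $k^2$ siblings.

The procedure $\Recolour(X)$ divides $V$ into $2k^2$ \emph{groups} according to the pair $(c(v),[v\in X])$, and treats the groups in a fixed order. Every node of the current group takes as its new colour the least colour that has not been taken by a sibling in an earlier group. If $C'_a$ is the set of nodes in earlier groups with new colour $a$, then $a$ is available to a node $v$ of the current group exactly when $v\notin\Diamond\Diamond C'_a$. So the procedure takes $O(1)$ steps.

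\begin{lemma}\label{lem:recolour}
If there are siblings $u\in X$ and $u'\notin X$ with $c(u)=c(u')$, then $\Recolour(X)$ strictly increases $\Phi$.
\end{lemma}
\begin{proof}
Siblings in different groups receive different new colours. For every node $v$, the number of new colours in $\Gamma(v)$ is therefore at least the number of groups that meet $\Gamma(v)$. This number is at least $d_c(v)$, and it is larger if $v$ is a common neighbour of $u$ and $u'$.
\end{proof}

\parag{Repairing a cell}
Suppose that the program has found two disjoint nonempty subsets $X,Y$ of one cell. It follows both towards the roots. If they stay apart, it has separated the roots. If they meet, it has separated two siblings of the same colour.

\begin{center}
\begin{tabular}{@{}l@{}}
$\Repair(X,Y)$:\\
\quad \textbf{while} $X\not\subseteq S$ and $\Diamond X\cap\Diamond Y=\emptyset$ \textbf{do}\\
\qquad $X:=\First(\Up(X))$; \ $Y:=\First(\Up(Y))$\\
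\quad \textbf{if} $X\subseteq S$ \textbf{then} $S:=X$ \textbf{else} $\Recolour(X)$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:repair}
Let the registers $X,Y$ hold disjoint nonempty subsets of one cell. Then $\Repair(X,Y)$ ends after $O(m^2)$ steps. Either it keeps $c$ and replaces $S$ by a nonempty proper subset, or it keeps $S$ and strictly increases $\Phi$.
\end{lemma}
\begin{proof}
We show that the loop preserves the assumption on $X$ and $Y$. If $X\not\subseteq S$, then the address of their cell has the form $wa$, for a nonempty word $w$ and a colour $a$. Let $v$ be a node of this cell. Every parent $u$ of $v$ has $\alpha(u)\ge w$, since $\alpha(u)a$ is the word of a descending path to $v$. Equality holds for the parent on a descending path with word $wa$. By Lemma~\ref{lem:first}, both $\First(\Up(X))$ and $\First(\Up(Y))$ are therefore nonempty subsets of the cell with address $w$. They are contained in $\Diamond X$ and $\Diamond Y$ respectively, and so they are disjoint.

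Each iteration moves one layer closer to $S$, so there are fewer than $m$ iterations. If the loop ends with $X\subseteq S$, then also $Y\subseteq S$, and $X$ is a nonempty proper subset of $S$. Otherwise some node has neighbours $u\in X$ and $u'\in Y$. They lie in one cell and so have the same colour, and Lemma~\ref{lem:recolour} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
The procedure $\Init$ starts with $S=V$ and a constant colouring, and repeats the following. It computes $P_0,P_1,P_2$. By two nested enumerations of the cells, it then searches for a cell $Z$ and a set
\[J\in\{V_a:a\in\Lambda\}\cup\{\Diamond_rZ':Z'\text{ a cell},\ 1\le r\le\beta\}\]
such that $Z\cap J$ and $Z\setminus J$ are both nonempty. If it finds such a pair, it calls $\Repair(Z\cap J,Z\setminus J)$ and begins the next iteration. Otherwise it ends.

An iteration takes $O(m^3)$ steps. The closed set $S$ can shrink at most $m-1$ times, and $\Phi$ can increase at most $km$ times. So $\Init$ ends after $O(m^4)$ steps. At that point the cells form a $\beta$-stable partition, and hence each cell is contained in a type. Since cells are closed, they are exactly the types. We order them by their addresses and apply Lemma~\ref{lem:first}.
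\end{proof}

\subsection{All graph properties}

\begin{theorem}\label{thm:graph}
Let $\mathcal G$ be any class of graphs of degree at most $k$, and let $\varphi$ be a graph property.
\begin{enumerate}
\item A \DAf-automaton decides $\varphi$ on $\mathcal G$ if and only if $\varphi$ is linear-space on the $k$-quotients of~$\mathcal G$.
\item A \dAf-automaton decides $\varphi$ on $\mathcal G$ if and only if $\varphi$ is linear-space on the $1$-quotients of~$\mathcal G$.
\end{enumerate}
If the Turing machine takes at most $H$ steps on the quotients of $G$, then the automaton obtained from it stabilises on $G$ within $O(n^2(m^4+m^2H))$ rounds.
\end{theorem}
\begin{proof}
Let $\beta=k$ in the first case and $\beta=1$ in the second. Necessity is Lemma~\ref{lem:table}. For sufficiency, by Theorem~\ref{thm:programs} it is enough to simulate the Turing machine by a $\beta$-program in $O(m^4+m^2H)$ steps. After enlarging its alphabet, we may assume that each of its work tapes has exactly $m$ squares.

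The program calls $\Init$ and uses the resulting order $B_1,\dots,B_m$. A \emph{pointer} with value $i$ is a register holding $U=B_i\cup\dots\cup B_m$, so that $B_i=\First(U)$. It has value $1$ if $U=V$, and value $m$ if $U=\First(U)$. It is incremented by $U:=U\setminus\First(U)$. It is decremented by advancing an auxiliary pointer from $1$ until the successor of that pointer equals $U$. Each operation takes $O(m^2)$ steps.

A work tape is represented by a pointer for its head and one register per symbol. The register of a symbol is the union of the $B_i$ such that square $i$ holds that symbol. The input head is a pair of pointers $(i,j)$. The letter under it is available, because $\ell_i=a$ if and only if $B_i\subseteq V_a$, and, for $1\le r\le\beta$, we have $D_{ij}\ge r$ if and only if $B_i\subseteq\Diamond_rB_j$. The control state, and whether the input head is on an end marker, are kept in the program counter. The program thus simulates the Turing machine on a $\beta$-quotient of $G$, using $O(m^2)$ steps per move.
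\end{proof}

\subsection{Labelling properties}

Let $\beta=k$, so that $D_{ij}$ is the exact number of neighbours in $B_j$ of a node of $B_i$. Counting the edges between two types from both sides gives
\begin{equation}\label{eq:balance}
|B_i|\,D_{ij}=|B_j|\,D_{ji}.
\end{equation}
These equations determine the label count up to a scalar, and they can be solved within our space bound (Appendix~\ref{app:bounded}).

\begin{lemma}\label{lem:frequencies}
Given a $k$-quotient of a graph $G$ of degree at most $k$, the vector $L_G^*$ can be computed in binary in space $O(m)$ and in time polynomial in $m$. We have $|L_G^*|\le2^{O(m)}$, and $|L_G^*|\le4m$ if $k=2$.
\end{lemma}

\begin{theorem}\label{thm:labelling}
The labelling properties decided by \DAf-automata on the graphs of degree at most $k$ are exactly those in $\ISM\cap\LOG$ if $k\ge3$, and exactly those in $\ISM\cap\DLin$ if $k=2$. For every $k\ge2$, each property in $\ISM\cap\LOG$ is decided by an automaton that stabilises within $n^{O(1)}$ rounds.
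\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. Conversely, let $\varphi\in\ISM$. Then
\[\varphi(L_G)=\varphi(3L_G)=\varphi(3L_G^*),\]
where the factor $3$ keeps the argument in the domain of $\varphi$. Given a $k$-quotient of $G$, we compute $y:=3L_G^*$ by Lemma~\ref{lem:frequencies} and run the Turing machine for $\varphi$ on $y$. Its unary input is not written down; we store $y$ and the position of the input head in binary.

If $\varphi\in\LOG$, this takes space $O(m+\log|y|)=O(m)$. It also takes time $n^{O(1)}$, since $m\le n$ and $|y|\le3n$. If $\varphi\in\DLin$ and $k=2$, it takes space $O(m+|y|)=O(m)$. In both cases Theorem~\ref{thm:graph} provides the automaton.
\end{proof}

The inclusions $\ISM\cap\LOG\subseteq\ISM\cap\DLin\subseteq\ISM$ are strict. To see this, let $I\subseteq\N$ and consider the property that $x_2>0$ and $x_1/x_2$ is an integer in $I$. It is always in $\ISM$. For the first inclusion, the space hierarchy theorem gives a set $I$ such that $r\in I$ can be decided in space $O(r)$ but not in space $O(\log r)$. For the second, take $I$ undecidable.

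\begin{example}\label{ex:predicates}
Write $p_i=x_i/n$. The properties $x_1\mid x_2$, \ $p_1^2\le1/2$ and $p_1p_2\le1/8$ need only arithmetic on $O(\log n)$ bits, and so belong to $\ISM\cap\LOG$. The same is true of $p_1\le\pi/4$ and $p_1<1/\pi$. Indeed, Mahler~\cite{Mahler53} proved that $|\pi-a/b|>b^{-42}$ for all positive integers $a,b$ with $b\ge2$. It is therefore enough to know $\pi$ up to an error of $n^{-43}$. For this one adds polynomially many terms of the Leibniz series, each rounded to $O(\log n)$ bits.
\end{example}

\section{Port-numbered Networks}\label{sec:ports}

In the model of~\cite{HOT09,HOT11}, the network is connected and has any number $n\ge1$ of nodes, of arbitrary degrees. A node of degree $d$ numbers its incident edges by \emph{ports} $1,\dots,d$, and runs a deterministic finite automaton $A_d$. In each synchronous step it sends one message through each port, from a fixed finite set. Each node has an input in $\Lambda$ and maintains an output in a finite set $\Omega$. A family $(A_d)$ \emph{computes} a function $f$ of the inputs if, on every network and for every port numbering, all outputs are eventually and permanently equal to the value of $f$.

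Let $x\in\N^\Lambda$ count the inputs. A function is \emph{frequency-based} if it depends only on $x^*$; we then write it as $f(x)$. Every computable function is frequency-based~\cite[Theorem~3.1]{HOT11}.

\begin{theorem}\label{thm:ports}
A function is computable in this model if and only if it is frequency-based and a deterministic Turing machine computes $f(x)$ in space $O(|x|)$. In that case $O(d)$ bits of memory suffice at a node of degree $d\ge1$.
\end{theorem}
\begin{proof}
Suppose that $f$ is computable. On a ring of $|x|\ge3$ nodes only $A_2$ is used, so a configuration has $O(|x|)$ bits. We find the eventual output by simulation, as in Lemma~\ref{lem:table}.

For the converse we may assume $n\ge2$, since an isolated node knows the whole input. We turn the network into a graph $G$. A node $v$ of degree $d$ becomes a path $v_0,v_1,\dots,v_d$, with a further node $v_i'$ attached to $v_i$ for each $i\ge1$. An edge that uses port $i$ of $v$ and port $j$ of $u$ becomes the edge $\{v_i',u_j'\}$. We label $v_0$ with the input of $v$. For $i\ge1$ we use four new labels, giving $v_i$ the label $i\bmod3$ and $v_i'$ the label $\star$. Let $\mathcal G$ be the class of graphs obtained in this way.

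The graph $G$ has degree at most $3$, and the neighbours of each node have pairwise distinct labels. So all entries $D_{ij}$ of a $3$-quotient are $0$ or $1$. By~\eqref{eq:balance} and connectivity, all types have the same size $s$. The vector $x/s$ thus counts the types with each label of $\Lambda$. It can be read off the quotient, it satisfies $|x/s|\le m$, and $f(x/s)=f(x)$. Hence, for each $o\in\Omega$, the property $f(x)=o$ is linear-space on the $3$-quotients of $\mathcal G$. By Theorem~\ref{thm:graph} it is decided on $\mathcal G$ by an automaton $M_o$.

A node $v$ of the network simulates the synchronous runs of all $M_o$ on its $2d+1$ nodes of $G$. Through port $i$ it sends the states of $v_i'$. It outputs the first $o$ for which $M_o$ is in an accepting state at $v_0$, or a default value if there is none. This uses $O(d)$ bits, and the output is eventually always $f(x)$.
\end{proof}

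In particular, all predicates of Example~\ref{ex:predicates} are computable in this model.

\section{Conclusion}\label{sec:conclusion}

Under adversarial scheduling, a bounded-degree network of finite automata has exactly the power of a deterministic Turing machine that reads the quotient of the network and has one tape square per type. For labelling properties and degree bound at least three, this makes \DAf{} equal to $\ISM\cap\LOG$ and completes the classification of~\cite{CGHE21}. Restricting the degree to two, or providing port numbers, raises the available space from logarithmic to linear.

For general graph properties and unbounded degree, Theorem~\ref{thm:programs} characterises \dAf{} and \DAf{} by programs, and Lemma~\ref{lem:table} still bounds their power by linear space on $\beta$-quotients. We do not know whether this bound is attained there. Our construction uses the degree bound only to limit the number of colours in $\Recolour$.

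\appendix

\section{Proofs of Section~\ref{sec:limitations}}\label{app:limitations}

\begin{proof}[Proof of Proposition~\ref{prop:noncounting}]
A \dAf-automaton decides any property in $\CutOne$ by letting each node accumulate the set of labels known to itself and to its neighbours.

Conversely, let a \dAf-automaton decide $\varphi$ on the graphs of degree at most $2$. Let $|x|\ge3$ and $x(a)\ge1$, and let $e_a$ be the unit vector of the label $a$. Take a path with label count $x+e_a$ whose two ends have label $a$, partitioned into singletons. Take two copies of this path and identify their corresponding ends. This gives a cycle with label count $2x$. Grouping its nodes by the path node they come from gives a $1$-stable partition with the same table as the path. By Lemma~\ref{lem:table} and Proposition~\ref{prop:upper},
\[\varphi(x+e_a)=\varphi(2x)=\varphi(x).\]
If the same labels occur in $x$ and in $y$, repeating this step gives $\varphi(x)=\varphi(x+y)=\varphi(y)$.
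\end{proof}

\section{Proofs of Section~\ref{sec:extensions}}\label{app:extensions}

\begin{proof}[Proof of Lemma~\ref{lem:restart}]
\emph{Construction.}
A node $v$ of $M'$ stores its label, a leader bit $\sigma$, an \emph{epoch} $e$, a \emph{clock} $t$, and its current and previous states $q,q^-$ of $M$. For the moment $e$ and $t$ are unbounded integers. Initially $\sigma=1$, $e=t=0$ and $q=q^-=\delta_0(\lambda(v),1)$. The node accepts or rejects as $q$ does. When selected, it follows the first of these rules that applies, and does nothing if none does.
\begin{itemize}
\item[(a)] If a neighbour has a smaller epoch, do nothing.
\item[(b)] If a neighbour has a larger epoch, or if $\sigma=1$ and $q\in R$, then restart. That is, set $\sigma:=0$ if $q\in R$, and then set $e:=e+1$, $t:=0$ and $q:=q^-:=\delta_0(\lambda(v),\sigma)$.
\item[(c)] If no neighbour has a smaller clock, make a step of $M$. Use the current state of each neighbour with the same clock, and the previous state of each neighbour with a larger clock. Keep the old state as $q^-$ and set $t:=t+1$.
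\end{itemize}

The epochs of adjacent nodes differ by at most one, because a node increases its epoch only when no neighbour has a smaller one. If they are equal, then the clocks differ by at most one. Rule~(c) preserves this for the same reason. Rule~(b) preserves it because, by~(a), a node whose epoch is larger than that of a neighbour still has clock $0$. So all comparisons in the rules can be made with epochs and clocks stored modulo $3$, and $M'$ has finitely many states. It needs no larger counting bound than $M$, since a sum cut off at $\beta$ is determined by its summands cut off at $\beta$. In the analysis we keep the unbounded values.

\emph{There are at most $n$ epochs.}
Fix a run on $G$. Whenever the epochs are not all equal, some node of minimal epoch has a neighbour with a larger epoch, and it applies~(b) the next time it is selected. Hence an epoch that is entered by one node is eventually entered by all. For such an epoch $e$, let $S_e$ be the set of nodes that have $\sigma=1$ while they are in it. Then $S_0=V$. By induction on $t$, a node with epoch $e$ and clock $t$ holds the state that it has at time $t$ of $\rho_{S_e}$.

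Suppose that $S_e\ne\emptyset$ and that epoch $e+1$ is entered. A node that enters it first has no neighbour with a larger epoch, so it has $\sigma=1$ and $q\in R$. Thus $S_{e+1}$ is a proper subset of $S_e$. Every node of $S_e\setminus S_{e+1}$ resigns in $\rho_{S_e}$, so $S_{e+1}\ne\emptyset$ by~(R1). It follows that all $S_e$ are nonempty, that there are at most $n$ epochs, and that~(b) is applied at most $n^2$ times.

\emph{Stabilisation.}
Call a round \emph{quiet} if~(b) is not applied in it. During a quiet round all nodes are in the same epoch. Each node whose clock is minimal at the start of the round applies~(c) when it is first selected, so the minimal clock increases.

Consider an epoch $e$. If some leader resigns in $\rho_{S_e}$, then by~(R2) one does so by time $\tau$. The clock of this leader never exceeds $\tau$ in epoch $e$, because~(b) takes precedence over~(c). So the epoch has at most $\tau$ quiet rounds, and it is not the last one. If no leader resigns in $\rho_{S_e}$, then $e$ is the last epoch. After $\tau+1$ of its quiet rounds, all nodes are in this epoch and have clock at least $\tau$. By~(R2) the output is $b$ from then on. Altogether the run stabilises to $b$ within $n^2+n\tau+1$ rounds.
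\end{proof}

\section{Proofs of Section~\ref{sec:bounded}}\label{app:bounded}

\begin{proof}[Proof of Lemma~\ref{lem:frequencies}]
Call two indices $i\ne j$ adjacent if $D_{ij}>0$. This defines a connected undirected graph on $\{1,\dots,m\}$. For a simple path $1=i_0,\dots,i_r=i$, equation~\eqref{eq:balance} gives
\begin{equation}\label{eq:product}
\frac{|B_i|}{|B_1|}=\prod_{s=0}^{r-1}\frac{D_{i_si_{s+1}}}{D_{i_{s+1}i_s}}.
\end{equation}
There are fewer than $m$ factors, with numerators and denominators in $\{1,\dots,k\}$. Therefore
\[w_i:=(k!)^m\,|B_i|/|B_1|\]
is a positive integer, and $w_i\le(k\cdot k!)^m$.

Breadth-first search with a constant number of $m$-bit vectors finds the distance between any two indices in space $O(m)$ and polynomial time. To compute $w_i$, start at index $1$ with $w_1=(k!)^m$. Repeatedly move from the current index $j$ to an adjacent index $j'$ closer to $i$, and replace $w_j$ by $w_{j'}=w_jD_{jj'}/D_{j'j}$. Doing this for one $i$ after the other, we accumulate the sums
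\[z(a):=\sum_{i\colon\ell_i=a}w_i\qquad(a\in\Lambda).\]
Only a constant number of integers is stored at any time, each with $O(m)$ bits. The integer vector $z$ is a positive multiple of $L_G$, so $z^*=L_G^*$, and Euclid's algorithm computes this vector. Moreover $|L_G^*|\le|z|\le2^{O(m)}$.

Now let $k=2$. An interior index $i_s$ of the path has the two positive entries $D_{i_si_{s-1}}$ and $D_{i_si_{s+1}}$ in its row. Their sum is at most $2$, so both equal $1$. For $r\ge1$ the product~\eqref{eq:product} thus reduces to $D_{i_0i_1}/D_{i_ri_{r-1}}$. Hence $2|B_i|/|B_1|\in\{1,2,4\}$ for every $i$. So $2L_G/|B_1|$ is an integer vector whose entries sum to at most $4m$. It is a positive integer multiple of $L_G^*$, which gives $|L_G^*|\le4m$.
\end{proof}

\end{document}
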